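\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Convex Programs for Batch Exchanges with Multi-Asset\\ Weak Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramseyer, Goyal, Goel and Mazi\`eres gave a convex program for Arrow-Debreu exchange markets in which every agent has a weak gross substitutes (WGS) demand on two assets. They asked for a program that handles general WGS utilities. We remove the restriction to two assets.

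We first show that every market with WGS demands, possibly set-valued, has a convex program with linear constraints and one summand per agent. We also identify exactly which agents admit such a summand. For WGS utilities, meaning gross substitutes and normal goods, we then give an explicit program built from expenditure functions. It needs neither homotheticity nor smoothness. On a bounded range of prices it can be evaluated in time polynomial in the number of assets and the inverse accuracy. For linear utilities it reduces to the known programs.

Finally, we show that efficient evaluation cannot extend to all WGS demands. Any agent-separable convex program in prices and net spending has the form that we study. In any such program, evaluating a summand takes exponentially many queries in the worst case, even for a utility maximizer.
\end{abstract}

\section{Introduction}

A batch exchange collects orders and settles all of them at one vector of prices. If constant function market makers (CFMMs) take part, and each responds to prices by a fixed rule, then clearing the batch amounts to finding an equilibrium of an Arrow-Debreu exchange market.

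Ramseyer et al.\ \cite{RGGM} developed this model. In \S5 of their paper they characterize its equilibria by a convex program, provided that each participant trades two assets and has a WGS demand. They treat such a participant as a continuum of limit orders and extend the program of Devanur, Garg and V\'egh \cite{DGV} for linear utilities. This representation relies on the demand being a function of a single exchange rate. It does not cover pools of three or more assets, and they leave the case of general WGS utilities open.

We solve this problem and show how far a solution can be made efficient.

\subsection{Preliminaries}

There are $n$ assets, and all prices are strictly positive. Products, quotients, logarithms and exponentials of vectors are taken coordinatewise. We write $p\cdot x$ for the inner product, $\one_j$ for the $j$th unit vector, $a_+=\max(a,0)$, and $y(S)=\sum_{j\in S}y_j$.

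\subsubsection{Exchange Markets}

We record a net trade $z$ at prices $p$ by its \emph{net spending} $y=pz$. Budget balance places $y$ in $H=\{y:\sum_jy_j=0\}$.

An \emph{agent} is a correspondence $p\mapsto Y(p)\subseteq H$. We assume that it is upper hemicontinuous, that its values are nonempty, compact and convex, and that $Y(tp)=tY(p)$ for $t>0$. An \emph{equilibrium} of a finite set of agents consists of prices $p$ and vectors $y_i\in Y_i(p)$ with $\sum_iy_i=0$.

A \emph{limit order} from asset $k$ to asset $j$ has a size and a limit price $r\ge0$. It sells its full size if $p_k/p_j>r$, nothing if $p_k/p_j<r$, and any intermediate amount at equality.

A \emph{utility function} $u:\R^n_{\ge0}\to\R$ is continuous, nondecreasing, quasi-concave and locally nonsatiated. Let $X(p,m)$ be its set of optimal bundles at prices $p$ and income $m>0$. With an endowment $w\ge 0$, $w\neq0$, it defines the agent $Y(p)=\{p(x-w):x\in X(p,p\cdot w)\}$. A CFMM that follows Trading Rule U of \cite{RGGM} is such an agent, with its trading function as $u$.

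A \emph{level} is a number $v$ with $u(0)<v<\sup u$. The \emph{expenditure function} and the \emph{distance function} of Shephard \cite{She} are
\[
e(p,v)=\min\{p\cdot x:u(x)\ge v\},\qquad D(x,v)=\inf_{p>0}\frac{p\cdot x}{e(p,v)} .
\]
We use the following standard facts; see \cite[Chapter 3]{MWG} for those about $e$.
\begin{itemize}
\item $e(\cdot,v)$ is positive, concave, nondecreasing and homogeneous of degree one. The cheapest bundles of level $v$ are exactly those in $X(p,e(p,v))$. For fixed $p$, every income $m>0$ equals $e(p,v)$ for one level $v$.
\item (Envelope property.) If a price path $r(t)$ and the function $e(r(t),v)$ are both differentiable at $t$, then the derivative of the latter is $r'(t)\cdot h$ for \emph{every} cheapest bundle $h$ at $r(t)$.
\item $D(\cdot,v)$ is concave. For $\lambda>0$, convex separation shows that $D(x,v)\ge\lambda$ if and only if $u(x/\lambda)\ge v$.
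\end{itemize}

\subsubsection{Weak Gross Substitutes}

Substitutability can be imposed on an agent's trades or on its utility function. We treat both.

\begin{definition}[WGS Demand]\label{def:demand}
An agent has a WGS demand if $y'(S)\le y(S)$ whenever $y\in Y(p)$, $y'\in Y(q)$, $p_j\ne q_j$ for all $j$, and $S=\{j:q_j>p_j\}$.
\end{definition}

This formulation allows set-valued demands. It holds for every demand function that is WGS in the usual sense, and for every agent covered by the program of \cite{RGGM} (Lemma~\ref{lem:examples}).

\begin{definition}[WGS Utility \cite{GHV}]\label{def:utility}
A utility function is WGS if, for all $x\in X(p,m)$, $p'\ge p$ and $m'\ge m$, some $x'\in X(p',m')$ has $x'_j\ge x_j$ for every $j$ with $p'_j=p_j$.
\end{definition}

Examples include linear and Cobb-Douglas utilities, and CES utilities with elasticity above one. The class also contains non-homothetic utilities. A WGS utility gives a WGS demand at every endowment (Corollary~\ref{cor:utility}).

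\subsection{System Model}

We seek a program of the shape used in \cite{DGV,RGGM}, with one convex summand for each agent and linear constraints.

\begin{definition}[Term]
Let $P$ be an open convex set of price vectors, by default all of them. A \emph{term} for an agent on $P$ is a convex function $\Phi:P\times H\to\R\cup\{+\infty\}$ such that
\[
\Phi(p,y)\ge-y\cdot\log p,\qquad\text{with equality if and only if }y\in Y(p).
\]
\end{definition}

Given a term $\Phi_i$ for each agent, consider
\begin{equation}\tag{CP}\label{CP}
\text{Minimize }\sum_i\Phi_i(p,y_i)\qquad\text{subject to}\qquad\sum_iy_i=0,\quad y_i\in H,\quad p\ge\one .
\end{equation}

\begin{observation}\label{obs}
Program \eqref{CP} is convex and its objective is nonnegative. A feasible point has objective zero if and only if it is an equilibrium. Every equilibrium can be rescaled to a feasible point.
\end{observation}

Indeed, on the feasible region the objective equals $\sum_i[\Phi_i(p,y_i)+y_i\cdot\log p]$. So the task is to find terms. Different agents may use terms obtained in different ways.

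\subsection{Our Results}

\subsubsection{A Program for All WGS Demands}

\begin{theorem}\label{thm:demand}
Every agent with a WGS demand, on any number of assets, has the term
\[
\varphi(p,y)=\sup\{-p\cdot(y'/q)-y\cdot\log q\;:\;q>0,\ y'\in Y(q)\}.
\]
More generally, an agent has a term if and only if
\begin{equation}\label{eq:star}
y\cdot\log(q/p)+p\cdot(y'/q)\ge0\qquad\text{for all $p,q>0$, $y\in Y(p)$ and $y'\in Y(q)$.}
\end{equation}
In that case $\varphi$ is its smallest term.
\end{theorem}

With Observation~\ref{obs}, this gives the characterization of equilibria in \cite[\S5]{RGGM} without the two-asset hypothesis. However, the supremum defining $\varphi$ is a non-concave problem over all price vectors. Our next result avoids it.

\subsubsection{An Explicit Program for WGS Utilities}

For an agent with utility $u$ and endowment $w$, log prices $\ell\in\R^n$, and a bundle $x\ge0$, define
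\begin{equation}\label{eq:Lambda}
\Lambda(\ell,x)=\inf_{v}\big[\log e(\exp\ell,v)+D(x,v)\big]-1-\log(w\cdot\exp\ell).
\end{equation}
The infimum is over a single real parameter, the level.

\begin{theorem}\label{thm:utility}
Suppose that all agents have WGS utilities, on any number of assets.
\begin{enumerate}
\item Each $\Lambda_i$ is concave. Prices $\exp\ell$ and bundles $x_i\ge0$ form an equilibrium if and only if
\begin{equation}\tag{CP$'$}\label{CPU}
\Lambda_i(\ell,x_i)\ge0\ \text{ for all }i,\qquad\sum_ix_i=\sum_iw_i .
\end{equation}
\item Each agent has the following term, which is the value of a concave maximization:
\begin{equation}\label{eq:Phi}
\Phi(p,y)=\sup_{\ell,\;x\ge0}\big[(p\cdot w)\Lambda(\ell,x)+p\cdot(w-x)-y\cdot\ell\big].
\end{equation}
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:eval} makes this effective. When log prices are bounded by $L$, a truncation of \eqref{eq:Phi} is still a term. It can be evaluated to within an $\varepsilon$ fraction of the agent's wealth with $\mathrm{poly}(n,L,1/\varepsilon)$ oracle calls.

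\subsubsection{Limits of Separable Programs}

One would like an efficient term for every WGS demand. We show that none exists, and that other separable objectives do not help.

A \emph{separable program} for a class of agents assigns to each agent $a$ a convex function $\Psi_a:\R^n_{>0}\times H\to\R\cup\{+\infty\}$. We require the following in every finite market of agents from the class: whenever $\sum_iy_i=0$, the sum $\sum_i\Psi_i(p,y_i)$ is nonnegative, and it is zero exactly at equilibria.

\begin{theorem}\label{thm:rigid}
Let $n\ge3$, and consider a separable program for a class that contains all limit orders. There are $\kappa>0$ and $c\in\R^n$ such that $(\Psi_a+c\cdot y)/\kappa$ is a term for every agent $a$ in the class.
\end{theorem}

In the next theorem, a query returns either the agent's trade at chosen prices, or the value and any derivatives of its utility at a chosen bundle.

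\begin{theorem}\label{thm:lower}
For every large even $N$ there is a family of utility maximizers on $N+1$ assets, each with a single-valued WGS demand, that has the following property. Choose any term on $(1/2,2)^{N+1}$ for each of them. Every randomized algorithm that evaluates these terms to within $N^{-6}$, with probability at least $2/3$ on each input, makes $2^{\Omega(N)}$ queries in the worst case.
\end{theorem}

The two notions of WGS therefore behave differently. Both give convex programs, but only Definition~\ref{def:utility} guarantees an efficient one.

\subsection{Related Work}

The closest work is \cite{RGGM}, together with the linear program-of-markets line it extends \cite{DGV}. The earlier program of Nenakov and Primak \cite{NP} and Jain \cite{Jain} uses log prices and allocations. It extends to certain nonlinear utilities, and further families are treated in \cite{CV,CYZ}. As \cite{RGGM} point out, that program does not cover the whole WGS class. For linear utilities, \eqref{CPU} is the program of \cite{NP,Jain}, and \eqref{eq:Phi} gives the program of \cite{DGV} (Example~\ref{ex:linear}).

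The equilibrium prices of a WGS market have long been known to form a convex set. It is cut out by the inequalities $p\cdot Z(q)\ge0$, one for each price vector $q$, where $Z$ is the aggregate excess demand \cite{ABH,AH}. Approximate equilibria can be computed in polynomial time \cite{CPV,BGH}, and we claim no faster algorithm. Our subject is the description of each agent's prices and trades by one convex function.

Cheung, Cole and Tao \cite{CCT} proved the analogue of \eqref{eq:star} for a buyer with a fixed budget and a strictly concave WGS utility. They used it to analyze proportional response dynamics. Lemma~\ref{lem:star} is a version for exchange agents that needs no utility function.

The function $\varphi$, and the proof that it is the smallest term, are modeled on Fitzpatrick's representation of a monotone operator \cite{Fitz}. Theorem~\ref{thm:lower} was suggested by the lower bound of Kornowski and Shamir \cite{KS} for smoothing Lipschitz functions. Their bound assumes a form of translation invariance, while ours applies to all algorithms. Our hard agents rescale a fixed demand by a function of prices, a device that goes back to Debreu \cite{Deb}.

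\section{A Convex Program for WGS Demands}

We first relate Definition~\ref{def:demand} to the usual notions.

\begin{lemma}\label{lem:examples}
The following agents have WGS demands.
\begin{enumerate}
\item An agent whose net trade $z(p)$ is single-valued, with $z_j$ nondecreasing in $p_k$ for all $k\ne j$.
\item An agent that sells an amount $\xi\ge0$ of asset $k$ for asset $j$, where every amount allowed at a higher rate $p_k/p_j$ is at least every amount allowed at a lower rate.
\item A finite sum of agents with WGS demands.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $r=\max(p,q)$. Then $z_j(r)\ge z_j(q)$ on $S$, and $z_j(r)\ge z_j(p)$ off $S$. Hence $0=r\cdot z(r)\ge y'(S)+y(S^c)=y'(S)-y(S)$.

For (2), we have $y=p_k\xi(\one_j-\one_k)$. If $S$ contains both or neither of $j$ and $k$, both sides are zero. If it contains only $k$, then $p_k$ and $\xi$ both weakly rise. If it contains only $j$, they both weakly fall. In each case $y'(S)\le y(S)$.

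Part (3) is immediate.
\end{proof}

The next lemma takes the place of the decomposition into limit orders.

\begin{lemma}\label{lem:star}
Every WGS demand satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
Let $\rho=q/p$ and $S_t=\{j:\rho_j>t\}$. Since $y'/t\in Y(q/t)$, Definition~\ref{def:demand} gives $y(S_t)\ge y'(S_t)/t$ for all but finitely many $t>0$. Integrate against $dt/t$ over $[a,\infty)$, where $0<a<\min_j\rho_j$:
\[
\sum_jy_j\log(\rho_j/a)\ \ge\ \sum_jy'_j\,(1/a-1/\rho_j).
\]
The contributions of $a$ vanish because $y,y'\in H$. What remains is \eqref{eq:star}.
\end{proof}

\begin{lemma}\label{lem:term}
A convex function $\Phi$ on $P\times H$ is a term on $P$ if and only if
\begin{enumerate}
\item[(i)] $\Phi(p,y)\ge-p\cdot(y'/q)-y\cdot\log q$ for all $(p,y)$, all $q\in P$ and all $y'\in Y(q)$; and
\item[(ii)] $\Phi(p,y)\le-y\cdot\log p$ whenever $y\in Y(p)$.
\end{enumerate}
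\end{lemma}

\begin{proof}
A term satisfies (ii) by definition. The smooth function $-y\cdot\log p$ lies below $\Phi$ and touches it at $(q,y')$. Since $\Phi$ is convex, the tangent plane of the smooth function at that point also lies below $\Phi$. This is (i).

Conversely, taking $q=p$ in (i) gives $\Phi(p,y)\ge-y\cdot\log p$. By (ii), equality holds when $y\in Y(p)$.

Now suppose that equality holds at some $(p,y)$. Fix $d\in\R^n$. Apply (i) with $q=p\exp(td)$ and any $y^t\in Y(q)$, and let $t\downarrow0$. The vectors $y^t$ stay bounded, and
\[
0\ge-y^t\cdot\exp(-td)-t\,y\cdot d=t\,(y^t-y)\cdot d+O(t^2).
\]
A limit point $y^0\in Y(p)$ of the $y^t$ thus has $y^0\cdot d\le y\cdot d$. So no direction $d$ separates $y$ from the compact convex set $Y(p)$, and $y\in Y(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:demand}]
The function $\varphi$ is a supremum of linear functions, so it is convex. It is the smallest function that satisfies (i), and it satisfies (ii) exactly when \eqref{eq:star} holds. Hence \eqref{eq:star} makes $\varphi$ a term. Conversely, any term $\Phi$ satisfies $\Phi\ge\varphi$ and (ii), so $\varphi$ satisfies (ii). Lemma~\ref{lem:star} completes the proof.
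\end{proof}

\section{An Explicit Convex Program for WGS Utilities}

Throughout this section, $u$ is a WGS utility.

At one fixed level $v$, the condition $\log e(q,v)+D(x,v)\ge1+\log(q\cdot w)$ will turn out to be convex in $(\log q,x)$. At the level that the agent can just afford, it says that $x$ is as good as an optimal bundle. That level moves with prices, so we impose the condition at all levels at once. The main point is that optimal bundles satisfy all of these extra constraints.

\subsection{From Substitutability to the Expenditure Function}

\begin{lemma}\label{lem:spend}
Let $x\in X(p,m)$ and $x'\in X(p',m')$. Let $S$ be $\{j:p'_j>p_j\}$ or $\{j:p'_j\ge p_j\}$. Then
\[
(p'x')(S)\le(px)(S)+(m'-m)_+ .
\]
\end{lemma}

\begin{proof}
The second choice of $S$ follows from the first, by scaling $(p',m')$ by a factor slightly above one and passing to the limit. So let $S=\{j:p'_j>p_j\}$.

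Let $r(t)$ equal $tp'$ on $S$ and $p$ off $S$. For $t\le1$ close to $1$, we have $r(t)\ge p$ and $r(t)\ge tp'$. Fix $\delta>0$, and choose $v$ with $e(r(1),v)=\max(m,m')+\delta$. For $t<1$ close to $1$, the income $m_t=e(r(t),v)$ lies between $\max(m,m')$ and $\max(m,m')+\delta$.

Choose such a $t$ at which the concave function $m_t$ is differentiable. By the envelope property, all bundles in $X(r(t),m_t)$ spend the same amount $\beta$ on $S$. We apply Definition~\ref{def:utility} twice.
\begin{itemize}
\item Starting from $x\in X(p,m)$, we obtain one of these bundles that spends at least $m-(px)(S)$ off $S$. So $\beta\le(px)(S)+(m'-m)_++\delta$.
\item Starting from $x'\in X(tp',tm')$, we obtain $\beta\ge t\,(p'x')(S)$.
\end{itemize}
Let $t\to1$ and then $\delta\to0$.
\end{proof}

\begin{corollary}\label{cor:utility}
A WGS utility with any endowment $w$ has a WGS demand.
\end{corollary}

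\begin{proof}
For $S=\{j:q_j>p_j\}$ we have $(q\cdot w-p\cdot w)_+\le(qw)(S)-(pw)(S)$. Insert this in Lemma~\ref{lem:spend}.
\end{proof}

\begin{lemma}\label{lem:concave}
Let $x\in X(q,1)$ have utility $v$, and let $s=qx$. Then $\log e(p,v)\le s\cdot\log(p/q)$ for all $p>0$. Consequently, $\ell\mapsto\log e(\exp\ell,v)$ is concave for every level $v$.
\end{lemma}

\begin{proof}
Rescaling $p$ changes both sides equally. So we may assume that $d=\log(p/q)$ has $s\cdot d=0$, and we must show $e(p,v)\le1$.

Consider $F(\alpha)=s\cdot(d-\alpha\one)_+$ and $G(\beta)=s\cdot(-d-\beta\one)_+$ on $[0,\infty)$. Both are piecewise linear and strictly decreasing until they vanish, and $F(0)=G(0)$. So there is a piecewise linear path $(\alpha(t),\beta(t))$ from $(\|d\|_\infty,\|d\|_\infty)$ to $(0,0)$, nonincreasing in both coordinates, along which $F(\alpha)=G(\beta)$. Define a price path $r(t)$ from $q$ to $p$ by
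\[
\log(r/q)=(d-\alpha\one)_+-(-d-\beta\one)_+ .
\]

Let $m(t)=e(r(t),v)$. This function is Lipschitz and starts at $1$. Let $b$ be the spending vector of a bundle in $X(r,m)$, and put $S=\{j:r_j>q_j\}$ and $T=\{j:r_j<q_j\}$. Lemma~\ref{lem:spend}, applied to $S$ and to the complement of $T$, gives
\[
b(S)\le s(S)+(m-1)_+,\qquad b(T)\ge s(T)-(1-m)_+ .
\]
For almost every $t$, differentiating $F(\alpha)=G(\beta)$ gives $|\alpha'|s(S)=|\beta'|s(T)$. By the envelope property,
\[
m'=|\alpha'|\,b(S)-|\beta'|\,b(T)\le(|\alpha'|+|\beta'|)\,|m-1| .
\]
Gr\"onwall's inequality shows that $(m-1)_+$ remains zero, which proves the first claim.

Any $q$ can be rescaled so that $e(q,v)=1$. Hence $\log e(\exp\ell,v)$ has an affine majorant that touches it at any given point, and so it is concave.
\end{proof}

\begin{lemma}\label{lem:levels}
If $x\in X(q,1)$, then $\log e(q,v)+D(x,v)\ge1$ for every level $v$.
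\end{lemma}

\begin{proof}
Put $a_0=e(q,v)$, and take any $p$ with $e(p,v)=1$. We must show that $p\cdot x\ge1-\log a_0$. With $s=qx$ and $S_t=\{j:p_j>tq_j\}$, we have
\[
p\cdot x=\int_0^\infty s(S_t)\,dt .
\]
In each case below we choose a path $r(t)$ and set $m(t)=e(r(t),v)$ and $a(t)=m(t)/t$. We let $h$ be a cheapest bundle at $r(t)$, so that $h\in X(r(t)/t,a(t))$. Statements about $t$ hold almost everywhere.

\emph{Case $a_0\ge1$.} Take $r(t)=\min(p,tq)$. Then $m$ rises from $0$ to $1$, and $a(t)\le\min(a_0,1/t)$. The set on which $r(t)/t\ge q$ is $S_t$, and there $r(t)/t=q$. The envelope property and Lemma~\ref{lem:spend} give
\[
m'(t)=(qh)(S_t)\le s(S_t)+(a(t)-1)_+ .
\]
Integrating,
\[
1\le p\cdot x+\int_0^\infty\big(\min(a_0,1/t)-1\big)_+dt=p\cdot x+\log a_0 .
\]

\emph{Case $a_0<1$.} Take $r(t)=\max(p,tq)$. Then $m(t)=1$ for small $t$, $m(t)=ta_0$ for large $t$, and $a(t)\ge\max(a_0,1/t)$. The set on which $r(t)/t>q$ is $S_t$. At prices $r(t)/t$, the bundle $h$ spends $m'(t)$ off $S_t$. Lemma~\ref{lem:spend} gives $a-m'\le s(S_t)+(a-1)_+$, that is,
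\[
s(S_t)\ge\min(a(t),1)-m'(t).
\]
Integrating up to a large $T$,
\[
p\cdot x\ge\big[1-\log a_0+(T-1/a_0)a_0\big]-(Ta_0-1)=1-\log a_0 .\qedhere
\]
\end{proof}

\subsection{Convex Program}

\begin{proof}[Proof of Theorem~\ref{thm:utility}]
By Lemma~\ref{lem:concave}, the infimum in \eqref{eq:Lambda} is over concave functions of $(\ell,x)$. The function $\log(w\cdot\exp\ell)$ is convex. So $\Lambda$ is concave. Lemma~\ref{lem:levels}, applied at prices $q/(q\cdot w)$, gives
\begin{equation}\label{eq:graph}
\Lambda(\log q,x)\ge0\qquad\text{for all }x\in X(q,q\cdot w).
\end{equation}

\emph{Part 1.} By \eqref{eq:graph}, every equilibrium satisfies \eqref{CPU}. Conversely, take a solution of \eqref{CPU}. Let $p=\exp\ell$, and let $v_i$ be the level with $e_i(p,v_i)=p\cdot w_i$. The constraint at this level reads $D_i(x_i,v_i)\ge1$. Thus $u_i(x_i)\ge v_i$, and hence $p\cdot x_i\ge p\cdot w_i$. These inequalities sum to an equality, so all of them are tight. Each $x_i$ is therefore affordable and optimal.

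\emph{Part 2.} The function $\Phi$ is a supremum of linear functions of $(p,y)$. We check the conditions of Lemma~\ref{lem:term}. For (i), substitute $\ell=\log q$ and $x=w+y'/q$ in \eqref{eq:Phi}, and use \eqref{eq:graph}.

For (ii), let $m=p\cdot w$ and $y=p(\hat x-w)$, where $\hat x\in X(p,m)$ has utility $v$. Fix $(\ell,x)$ and put $d=\ell-\log p$. Lemma~\ref{lem:concave}, the definition of $D$, and Jensen's inequality give, respectively,
\[
\log e(\exp\ell,v)\le\log m+\frac{(p\hat x)\cdot d}{m},\qquad
D(x,v)\le\frac{p\cdot x}{m},\qquad
\log(w\cdot\exp\ell)\ge\log m+\frac{(pw)\cdot d}{m}.
\]
Hence $m\Lambda(\ell,x)\le y\cdot d+p\cdot x-m$. So the bracket in \eqref{eq:Phi} is at most $-y\cdot\log p$.
\end{proof}

The proof of Part 1 also shows how to separate over \eqref{CPU}. If a market-clearing allocation is not an equilibrium at prices $p$, then some agent $i$ violates the constraint at the single level $v_i$.

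\begin{example}\label{ex:linear}
If $u$ is homogeneous of degree one, then $e(q,v)=v\,e(q,1)$ and $D(x,v)=u(x)/v$. Thus
\[
\Lambda(\ell,x)=\log u(x)+\log e(\exp\ell,1)-\log(w\cdot\exp\ell).
\]
Take $u(x)=a\cdot x$ with $a>0$, and $w=\one_i$. The constraint $\Lambda\ge0$ becomes $\ell_i-\ell_j\le\log(a\cdot x)-\log a_j$ for all $j$, as in \cite{NP,Jain}. With $b=y+p_i\one_i\ge0$ and $\beta=\min_jp_j/a_j$, the term \eqref{eq:Phi} becomes $p_i\log(p_i/\beta)-b\cdot\log a$, as in \cite{DGV}.
\end{example}

\subsection{Evaluating the Program}

Here a \emph{call} returns a value of $u$, or a value and a supergradient of $e(\cdot,v)$ or $D(\cdot,v)$. The latter are convex optimization problems over the set $\{u\ge v\}$. They can be solved to high precision from values of $u$ by the methods of \cite{GLS}.

\begin{proposition}\label{prop:eval}
Let $0<\varepsilon<1$.
\begin{enumerate}
\item Let $x>0$, $q=\exp\ell$ and $R=q\cdot x/\min_jq_jx_j$. Then $\Lambda(\ell,x)$ can be computed to within $\varepsilon$ with $O(\varepsilon^{-1}\log 2R)$ calls.
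\item Let $L\ge1$ and $|\log\|w\|_1|\le L$. Restrict the supremum in \eqref{eq:Phi} to $\ell\in[-L,L]^n$ and $x\in[0,\exp(3L)]^n$. The result is a term on $P=\{p:\|\log p\|_\infty<L\}$. For $p\in P$ and $\|y\|_1\le\exp(3L)$, it can be computed to within $O(\varepsilon)\,p\cdot w$ with $\mathrm{poly}(n,L,1/\varepsilon)$ calls.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $\lambda$ ranges over $(0,\infty)$, the value $u(x/\lambda)$ decreases strictly through all levels, and $D(x,u(x/\lambda))=\lambda$. So the infimum in \eqref{eq:Lambda} equals $\inf_\lambda F(\lambda)$, where
\[
F(\lambda)=\lambda+\log e(q,u(x/\lambda)).
\]
Let $m_0=\min_jq_jx_j$. A bundle that costs less than $m_0/\lambda$ is smaller than $x/\lambda$ in every coordinate. Therefore $m_0/\lambda\le e(q,u(x/\lambda))\le q\cdot x/\lambda$, and
\begin{equation}\label{eq:bounds}
\log\frac{m_0}{q\cdot w}\le\Lambda(\ell,x)\le\log\frac{q\cdot x}{q\cdot w}.
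\end{equation}
For $\lambda>2+2\log R$ we have $F(\lambda)>\lambda/2+\log m_0>F(1)$. Rounding $\lambda$ up to a multiple of $\varepsilon$ raises $F$ by at most $\varepsilon$. So it suffices to try the multiples of $\varepsilon$ up to $3+2\log R$.

(2) The box contains $(\log q,x)$ whenever $q\in P$ and $x\in X(q,q\cdot w)$. So the verification of (i) and (ii) above is unchanged.

Let $f(\ell,x)$ be the bracket in \eqref{eq:Phi} divided by $p\cdot w$, and let $\bar x=\exp(3L)\one$. By \eqref{eq:bounds}, there is $M=n\exp(O(L))$ such that $f\le M$ on the box and $f(\ell,\bar x)\ge-M$. By concavity, requiring $x\ge\varepsilon\bar x/(2M)$ lowers the maximum by at most $\varepsilon$. On this smaller box, both $\log R$ and $\log\max(2,|f|)$ are $O(L+\log(n/\varepsilon))$.

At any query point, the level found in (1) gives a concave majorant of $f$ that exceeds $f$ there by at most $\varepsilon$. Run the ellipsoid method with supergradients of these majorants. A discarded point has value at most $\varepsilon$ above that of the query point that discarded it. The usual volume argument then gives the maximum to within $O(\varepsilon)$ after $O(n^2(L+\log(n/\varepsilon)))$ steps.
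\end{proof}

\section{Limits of Separable Programs}

\subsection{Every Separable Program Is Built from Terms}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix $p$. Every $y\in H$ is the total response of finitely many limit orders whose limit prices equal the current exchange rates. Call such a family of orders and responses a \emph{realization} of $y$.

A realization of $y$ and a realization of $-y$ together form an equilibrium. So the sum of $\Psi$ over a realization of $y$ is a finite number $C(p,y)$ that does not depend on the realization. It is additive in $y$. Placing a single agent $a$ against a realization of $-y$ gives
\begin{equation}\label{eq:C}
\Psi_a(p,y)\ge C(p,y),\qquad\text{with equality if and only if }y\in Y_a(p).
\end{equation}
In particular, $C$ is convex on every convex subset of the graph of a limit order. It remains to determine $C$.

The map $t\mapsto C(p,t(\one_j-\one_k))$ is additive and convex for $t\ge0$. So it equals $t\,\theta_{kj}(p)$ for some number $\theta_{kj}(p)$. Additivity gives $\theta_{kj}+\theta_{jl}=\theta_{kl}$ and $\theta_{jk}=-\theta_{kj}$.

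Next take $p$ and $p'$ in the slice $\{p_k=rp_j\}$, and an order from $k$ to $j$ with limit price $r$. For small $t>0$, its graph contains the segment from $(p,t(\one_j-\one_k))$ to $(p',0)$. Convexity on this segment gives
\[
\theta_{kj}(\lambda p+(1-\lambda)p')\le\theta_{kj}(p)\qquad\text{for }0<\lambda\le1.
\]
The slice is relatively open, so each of its points has this form for a suitable $p'$. Hence $\theta_{kj}$ is constant on the slice, and we may write $\theta_{kj}(p)=f_{kj}(p_k/p_j)$.

An order from $j$ to $k$ with limit price zero shows that $-p_jf_{kj}(p_k/p_j)$ is convex. So $f_{kj}$ is concave, and in particular continuous. For distinct $k,j,l$ and all $\alpha,\beta>0$,
\[
f_{kj}(\alpha)+f_{jl}(\beta)=f_{kl}(\alpha\beta).
\]
Setting $\alpha=1$ or $\beta=1$ shows that the functions $f_{kj}-f_{kj}(1)$ all coincide; here we use $n\ge3$. Their common value is a continuous solution of $f(\alpha\beta)=f(\alpha)+f(\beta)$. So it is $\kappa\log$, with $\kappa\ge0$ by concavity. The constants $f_{kj}(1)$ have the form $c_k-c_j$. Therefore
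\[
C(p,y)=-y\cdot(\kappa\log p+c).
\]

If $\kappa=0$, then by \eqref{eq:C} the graph of each limit order is the set of minimizers of the convex function $\Psi_a+c\cdot y$. But the graph of an order with a positive limit price is not convex. So $\kappa>0$, and \eqref{eq:C} is the claim.
\end{proof}

\subsection{Terms Can Be Hard to Evaluate}

Theorem~\ref{thm:lower} is proved in Appendix~\ref{app}. We describe the idea here.

The hard agents sell a basket of assets. A Lipschitz function $g$ of relative prices controls how much of the basket they hold back. Suppose that $g$ is a small bump centered at $c$. We can hide two slightly taller bumps at $c\pm d\sigma$, where $\sigma$ is a random sign vector. An algorithm that evaluates the term at any one of the three centers sees only the bump centered there.

Convexity then bounds the term at the shorter bump by its values at the taller ones, with a loss of order $d^2$ for a change in height of order $d$. After $K$ steps we get an upper bound of order $Kd^2$ for the agent with $g=0$. Lemma~\ref{lem:term} gives a lower bound of order $K^2d^2$ at the same point. For a large constant $K$, the two bounds conflict.

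\section{Conclusion and Open Problems}

The two-asset restriction can be removed from the convex program of \cite{RGGM}. Every WGS demand has a term, and every WGS utility has an explicit one. For WGS demands in general, no separable program can be evaluated with polynomially many queries.

\textbf{Open Problems:} Some utilities have inferior goods and yet give a WGS demand at every endowment. Theorem~\ref{thm:demand} covers them, but we do not know whether they have efficient terms.

Proposition~\ref{prop:eval} searches over levels, so its cost is polynomial in $1/\varepsilon$. It would be useful to know when $\log(1/\varepsilon)$ is possible.

Finally, Theorem~\ref{thm:lower} concerns query access and programs in prices and net spending. It leaves open what can be done in other variables, or for demands given by formulas.

\appendix
\section{Proof of Theorem~\ref{thm:lower}}\label{app}

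The assets are $0,1,\dots,N$. We write prices as $(p_0,p)$ and bundles as $(x_0,x)$. On $\R^N$, let $|\cdot|$ be the Euclidean norm, and let $\|v\|=\frac1N\sum_j|v_j|$. All balls are taken in the norm $\|\cdot\|$. For nonzero $p\ge0$, put $\pi(p)=p/\|p\|$. Set
\[
d=N^{-3},\qquad\varepsilon=N^{-6},\qquad\eta=\Big(\frac{d}{144N}\Big)^2 .
\]
Throughout, $N$ is even and sufficiently large.

\subsection{The Agents}

Call $g:\R^N\to[0,1/4]$ \emph{admissible} if it is $\frac14$-Lipschitz for $\|\cdot\|$ and vanishes outside $[0.9,1.1]^N$. Put $\mu(p)=1-g(\pi(p))$. For $\xi\in[0,1]^N$, define
\[
\Gamma(\xi)=\max\Big\{\tfrac12,\ \max_{\theta}\big[\theta\cdot\xi+\eta(\theta\cdot\xi-\mu(\theta))^2\big]\Big\},
\]
where $\theta$ ranges over nonnegative vectors with $|\theta|=1$. The agent associated with $g$ has endowment $(0,\one)$ and utility
\[
u(x_0,x)=x_0/\Gamma((\one-x)_+).
\]
Our family consists of these agents, for all admissible $g$.

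\begin{lemma}\label{lem:agent}
The function $u$ is a utility function. The agent has the single-valued WGS demand
\begin{equation}\label{eq:hard}
y_0=\mu(p)|p|,\qquad y_j=-\mu(p)\,p_j^2/|p|\quad(j\ge1).
\end{equation}
The answer to any query is determined by the restriction of $g$ to one ball of radius $d/12$, whose center depends only on the query.
\end{lemma}

\begin{proof}
Each bracket in the definition of $\Gamma$ is convex and nondecreasing in $\xi\ge0$, since $\eta<1/2$. So $\Gamma((\one-x)_+)$ is positive, continuous, convex and nonincreasing in $x$. It follows that $u$ is continuous, nondecreasing and quasi-concave. It is strictly increasing in $x_0$.

We will use the following bound for nonnegative unit vectors:
\begin{equation}\label{eq:pi}
\|\pi(\theta)-\pi(\theta')\|\le\frac{2\|\theta-\theta'\|_1}{\|\theta\|_1}\le2\sqrt N\,|\theta-\theta'| .
\end{equation}

\emph{Demand.} We claim that $\Gamma(\xi)\ge|\xi|$, with equality if and only if $\xi\neq0$ and $|\xi|=\mu(\xi)$. Taking $\theta=\xi/|\xi|$ proves the inequality and shows that the condition is necessary.

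For sufficiency, let $\xi=\mu_0\theta_0$ with $|\theta_0|=1$ and $\mu_0=\mu(\theta_0)\ge3/4$. Put $\delta=|\theta-\theta_0|$. Then $\theta\cdot\xi=\mu_0(1-\delta^2/2)$. By \eqref{eq:pi}, $|\theta\cdot\xi-\mu(\theta)|\le\delta^2/2+\sqrt N\delta/2\le\sqrt N\delta$. So the bracket is at most $\mu_0-\mu_0\delta^2/2+\eta N\delta^2\le\mu_0$, which proves the claim.

An affordable bundle, with $\xi=(\one-x)_+$, satisfies
\[
p_0x_0\le p\cdot(\one-x)\le p\cdot\xi\le|p||\xi|\le|p|\,\Gamma(\xi).
\]
Equality holds throughout exactly when the budget is spent and $\one-x=\mu(p)p/|p|$. This gives \eqref{eq:hard}.

\emph{WGS.} The net trades in assets $j\ge1$ do not depend on $p_0$. By Lemma~\ref{lem:examples}, it suffices to show that $\mu/|p|$ is nonincreasing and $\mu|p|$ is nondecreasing in each $p_k$ with $k\ge1$. Both follow if $|\partial_k\log\mu|\le p_k/|p|^2$ wherever the derivative exists.

The left side vanishes unless $\pi(p)\in[0.9,1.1]^N$. In that case $\|\partial_k\pi\|\le2/(N\|p\|)$, and so
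\[
|\partial_k\log\mu|\le\frac43\cdot\frac14\cdot\frac{2}{N\|p\|}\le\frac{0.9}{1.21\,N\|p\|}\le\frac{p_k}{|p|^2}.
\]

\emph{Queries.} A demand query depends only on $g(\pi(p))$. For a utility query, let $\xi=(\one-x)_+$. The second summand in each bracket is at most $\eta N$. If $|\xi|\le1/4$, then $\Gamma=1/2$ near $\xi$.

Otherwise, a maximizing $\theta$ has $\theta\cdot\xi\ge|\xi|-\eta N$, so $\big|\theta-\xi/|\xi|\big|^2\le8\eta N$. By \eqref{eq:pi}, $\|\pi(\theta)-\pi(\xi)\|\le6N\sqrt\eta=d/24$. The same holds at all nearby points. So near $\xi$, the function $\Gamma$ depends only on the values of $g$ within distance $d/12$ of $\pi(\xi)$.
\end{proof}

From now on, we let each query reveal $g$ on an entire ball of radius $d/12$. This only helps the algorithm.

\subsection{Hiding Two Bumps}

Fix
\[
\lambda=1/80,\qquad K=5/\lambda^2,\qquad s=K\lambda d,\qquad\tau=(1-s)/\sqrt N .
\]
A \emph{center} is a vector $c\in(1+d\mathbb Z)^N$ with $c_j+c_{j+N/2}=2$ for $j\le N/2$ and $\|c-\one\|_\infty\le2Nd$. Every center has $\pi(c)=c$ and $|c|^2=N+|c-\one|^2$. Hence
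\[
1-\tau|c|=s-O(N^{-4})\in(0,s].
\]

For $0\le k\le K$, let $\mathcal C_k$ be the set of centers with $\|c-\one\|_\infty\le(N-k)d$. Then $|\mathcal C_k|=(2(N-k)+1)^{N/2}$, so $|\mathcal C_{k-1}|\le2|\mathcal C_k|$.

Let $\sigma$ range over sign vectors with $\sigma_{j+N/2}=-\sigma_j$ for $j\le N/2$. If $c\in\mathcal C_k$, then $c\pm d\sigma\in\mathcal C_{k-1}$.

Define the \emph{bump}
\[
g_{k,c}(v)=\big((1-k/K)(1-\tau|c|)-\lambda\|v-c\|\big)_+ .
\]
It is $\lambda$-Lipschitz and is supported within distance $Kd$ of $c$, so it is admissible. Note that $g_{K,c}=0$. For $k\ge1$ we have, everywhere,
\begin{equation}\label{eq:close}
|g_{k,c}-g_{k-1,c\pm d\sigma}|\le s/K+O(N^{-4})+\lambda d\le3\lambda d .
\end{equation}

We now join three bumps. Let $B=(24(K+3)+1)d$, and let $[a]$ be the point of $[-B,B]$ nearest to $a$. Put
\[
t(v)=\frac{2}{Nd}\sum_{j\le N/2}\sigma_j[v_j-c_j],\qquad\chi(t)=\min\{1,(3t-1)_+\},
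\]
\[
G_{k,c,\sigma}=\big(1-\chi(t)-\chi(-t)\big)\,g_{k,c}+\chi(t)\,g_{k-1,c+d\sigma}+\chi(-t)\,g_{k-1,c-d\sigma}.
\]
The function $t$ is $(2/d)$-Lipschitz, and at most one of $\chi(t)$ and $\chi(-t)$ is nonzero. By \eqref{eq:close}, $G_{k,c,\sigma}$ has Lipschitz constant at most $\lambda+(6/d)(3\lambda d)=19\lambda<1/4$. So it is admissible. Also, $G_{k,c,\sigma}=G_{k,c,-\sigma}$.

\begin{lemma}\label{lem:hide}
There is $\beta=2^{-\Omega(N)}$ with the following property. Fix $1\le k\le K$ and a ball of radius $d/12$, and let $\sigma$ be uniformly random.
\begin{enumerate}
\item[(a)] For fixed $c\in\mathcal C_k$, we have $G_{k,c,\sigma}=g_{k,c}$ on the ball, except with probability at most $\beta$.
\item[(b)] For fixed $c'\in\mathcal C_{k-1}$, we have $G_{k,c'-d\sigma,\sigma}=g_{k-1,c'}$ on the ball, except with probability at most $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the center of the ball. On the ball, $t$ differs from $t(v)$ by at most $1/6$. In both cases, $t(v)$ is an average of $N/2$ independent variables bounded by the constant $B/d$. By Hoeffding's inequality, it is within $1/12$ of its mean except with probability $2^{-\Omega(N)}$.

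In (a) the mean is zero. So $|t|\le1/3$ on the ball, and $\chi(t)=\chi(-t)=0$.

In (b), first suppose that $\|v-c'\|>(K+3)d$. Then all three bumps vanish on the ball. Otherwise, put $\zeta=v-c'$. The $j$th summand $\sigma_j[\zeta_j+d\sigma_j]$ has mean $\frac12([\zeta_j+d]-[\zeta_j-d])$. This is always nonnegative, and it equals $d$ if $|\zeta_j|\le B-d$. Since $\sum_j|\zeta_j|\le N(K+3)d$, at most $N/24$ indices have $|\zeta_j|>B-d$. So the mean of $t(v)$ is at least $11/12$. Hence $t\ge2/3$ on the ball, and $\chi(t)=1$.
\end{proof}

\subsection{The Contradiction}

Let $\Phi[g]$ be the term chosen for the agent $g$. Suppose that an algorithm evaluates these terms to within $\varepsilon$ using at most $T$ queries, where $T<1/(5\cdot4^K\beta)$. The algorithm must output $+\infty$ when that is the value. Since $K$ is a constant, it suffices to derive a contradiction.

Say that $g'$ is \emph{hidden from $g$} at an input if the algorithm, run on $g$, has probability less than $1/3$ of querying a ball on which $g$ and $g'$ differ. In that case, run the algorithm on both agents with the same random choices. With positive probability the two runs coincide and both are correct. So $\Phi[g]$ and $\Phi[g']$ are within $2\varepsilon$ of each other at that input, or both are infinite.

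Let $Q_k(c)$ be the input with prices $(1,c)$ and net spending
\[
y_j=-\tau(c_j^2+kd^2)\quad(j\ge1),\qquad y_0=\tau(|c|^2+Nkd^2).
\]
Let $W_k$ be a sum of $k$ independent uniform signs, and put
\[
b_k(c)=\tau\sum_{j=1}^N\mathbb E\big[(c_j+dW_k)^2\log(c_j+dW_k)\big].
\]
For every $\sigma$, the point $Q_k(c)$ is the average of the two points $Q_{k-1}(c\pm d\sigma)$. Likewise, $b_k(c)$ is the average of the two numbers $b_{k-1}(c\pm d\sigma)$.

Call $c\in\mathcal C_k$ \emph{good at stage $k$} if
\[
\Phi[g_{k,c}](Q_k(c))\le b_k(c)+4k\varepsilon .
\]
Let $f_k$ be the fraction of $\mathcal C_k$ that is not good at stage $k$.

For the agent $g_{0,c}$ we have $\mu(c)=\tau|c|$. By \eqref{eq:hard}, $Q_0(c)$ lies on its graph, so its term equals $b_0(c)$ there. Thus $f_0=0$.

Now let $k\ge1$ and $c\in\mathcal C_k$. Suppose that, for some $\sigma$, the function $G=G_{k,c,\sigma}$ satisfies the following:
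\begin{enumerate}
\item $G$ is hidden from $g_{k,c}$ at $Q_k(c)$.
\item For both signs, $G$ is hidden from $g_{k-1,c\pm d\sigma}$ at $Q_{k-1}(c\pm d\sigma)$, and $c\pm d\sigma$ is good at stage $k-1$.
\end{enumerate}
Then $c$ is good at stage $k$, because convexity of $\Phi[G]$ gives
\begin{align*}
\Phi[g_{k,c}](Q_k(c))&\le\tfrac12\sum_\pm\Phi[G](Q_{k-1}(c\pm d\sigma))+2\varepsilon\\
&\le\tfrac12\sum_\pm\Phi[g_{k-1,c\pm d\sigma}](Q_{k-1}(c\pm d\sigma))+4\varepsilon\ \le\ b_k(c)+4k\varepsilon .
\end{align*}

Choose $c\in\mathcal C_k$ and $\sigma$ uniformly and independently. The run on $g_{k,c}$ does not depend on $\sigma$. By Lemma~\ref{lem:hide}(a), a union bound and Markov's inequality, condition 1 fails with probability at most $3T\beta$.

The map $(c,\sigma)\mapsto(c+d\sigma,\sigma)$ is injective, and $|\mathcal C_{k-1}|\le2|\mathcal C_k|$. So the image pair has at most twice the uniform density on pairs $(c',\sigma)$ with $c'\in\mathcal C_{k-1}$. By Lemma~\ref{lem:hide}(b), condition 2 fails for the plus sign with probability at most $2(f_{k-1}+3T\beta)$. The minus sign is symmetric. Therefore
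\[
f_k\le4f_{k-1}+15T\beta,\qquad\text{and so}\qquad f_K<5\cdot4^KT\beta<1 .
\]

Take a center $c$ that is good at stage $K$, and let $y$ be the net spending in $Q_K(c)$. Put
\[
\Delta=\Phi[0](Q_K(c))+\sum_{j\ge1}y_j\log c_j .
\]
Since $g_{K,c}=0$, goodness and the inequality $\log(1+a)\le a$ give
\[
\Delta\le\tau\sum_j\mathbb E\Big[(c_j+dW_K)^2\log\Big(1+\frac{dW_K}{c_j}\Big)\Big]+4K\varepsilon
\le2\tau NKd^2+4K\varepsilon=(2+o(1))K\sqrt N\,d^2 .
\]

On the other hand, $y_0/|c|=1-s+o(d)$. Apply Lemma~\ref{lem:term}(i) to the agent $g=0$, using the comparison prices $(|c|/y_0,c)\in(1/2,2)^{N+1}$. By \eqref{eq:hard},
\[
\Delta\ge|c|-y_0-y_0\log\frac{|c|}{y_0}=\big(\tfrac12+o(1)\big)\sqrt N\,s^2=\big(\tfrac52+o(1)\big)K\sqrt N\,d^2 .
\]
The last step uses $s^2=K^2\lambda^2d^2=5Kd^2$. The two bounds on $\Delta$ are incompatible for large $N$. Hence $T\ge1/(5\cdot4^K\beta)=2^{\Omega(N)}$. \qed

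\end{document}
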